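\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wts}{\mathrm{wts}}
\newcommand{\nwts}{\mathrm{wts}^{\mathrm{nor}}}

\numberwithin{equation}{section}
\newtheorem*{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exap}[thm]{Example}

\title{Asymptotic Weights of Toric Syzygies from One Koszul Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This paper gives a short and elementary proof of Zhou's theorem \cite{Z} on the limiting shape of the torus weights in the syzygies of a toric variety. We write down one Koszul cycle, and we obtain all the weights that the theorem requires by contraction.

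Fix a complex projective toric variety $X$ of dimension $n$, possibly singular, and a very ample toric line bundle $A$ with polytope $\Delta\subset\R^n$. Put
\[ L_d=A^{\otimes d},\qquad r_d=h^0(X,L_d)-1. \]
The ring $\bigoplus_j H^0(X,L_d^{\otimes j})$ has a minimal graded free resolution over $\mathrm{Sym}\,H^0(X,L_d)$, and $K_{p,q}(X;L_d)$ denotes the space of minimal generators of degree $p+q$ of its $p$-th term. The torus acts on this space, with weights in $(p+q)d\Delta$. We rescale them and set
\[ \nwts(K_{p,q}(X;L_d))=\frac{1}{(p+q)d}\,\wts(K_{p,q}(X;L_d))\subseteq\Delta. \]
An index $1\le q\le n$ is fixed throughout.

For smooth $X$ and large $d$, Ein and Lazarsfeld \cite{EL} proved that $K_{p,q}(X;L_d)\neq0$ for all but a vanishing proportion of the indices $1\le p\le r_d$. Zhou determined where the weights of these groups accumulate. His first result concerns the whole strand.

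\begin{thm1}[\ref{dense}]
The union of the sets $\nwts(K_{p,q}(X;L_d))$ over all $d>0$ and $1\le p\le r_d$ is dense in $\Delta$.
\end{thm1}

His main result concerns a part of the strand. For $0\le a<b\le1$, let
\[ \Delta(a,b)=\bigcap_{d_0\ge1}\ \overline{\bigcup_{\substack{d\,\ge\, d_0\\ ar_d\,\le\, p\,\le\, br_d}}\nwts(K_{p,q}(X;L_d))} \]
be the set of limit points, as $d\to\infty$, of the normalized weights in this range. (In \cite{Z} this is written as the closure of a union over $d\gg0$. Example \ref{cutoff} shows that one must let $d_0\to\infty$.) Following \cite{Z}, a \emph{shape} is a finite union of cubes lying in $\Delta$. For $x\in\Delta$ put
\[ \tau_x=\sup\{\vol(\Sigma)\mid \Sigma \text{ is a shape with center of mass } x\}, \]
with $\tau_x=0$ if there is no such shape.

\begin{thm1}[\ref{main}]
For all $0\le a<b\le1$,
\[ \Delta(a,b)=\{x\in\Delta\mid \tau_x\ge a\,\vol(\Delta)\}. \]
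\end{thm1}

Here is the plan of the proof. Let $V=H^0(X,L_d)$. The Koszul complex shows that a weight of $K_{p,q}$ is, up to a small error, a sum of $p$ distinct lattice points of $d\Delta$. The difficulty is to show that enough of these sums occur. The proof in \cite{Z}, which is carried out for smooth $X$ and is the only one we know of, uses torus stable secant spaces. It relies on the cohomology of kernel bundles, on vanishing theorems and duality, and on the induction over hyperplane sections from \cite{EL}.

We use instead the contraction $K_{p,q}\to K_{p-1,q}$ defined by a linear form on $V$. Suppose that some product of $N$ contractions is nonzero. This condition does not mention the torus, so it can be verified in any convenient basis of $V$. By multilinearity it then holds in the monomial basis as well. Each of the $2^N$ subproducts of a nonzero product is nonzero, and so each of them supplies a weight.

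In Section 2 we verify the condition with $N=\dim V-o(d^n)$, using an explicit cycle and only Noether normalization and the trace map. Section 3 reads off the weights. Section 4 compares sets of lattice points with shapes.

The closest earlier argument is that of Ein, Erman and Lazarsfeld \cite[Lemmas 2.3 and 3.3]{EEL}. We take from them the use of a Noether normalization, the monomial $f$ of Section 2, and the test showing that a cycle is not a boundary. They find their cycles after an Artinian reduction, which needs the Cohen--Macaulay property, while ours lies in the original Koszul complex. They also ask what their method says about weights when $X=\P^n$ \cite[Remark 2.7]{EEL}; for weights in that case see \cite{BEGY} and \cite{HZ}.

The other ingredients have precedents too. Cycles obtained by dividing a boundary by a common factor, and products of cycles, appear in \cite[Sections 3 and 4]{BCR}. For $q=1$ the construction goes back to the appendix by Green and Lazarsfeld to \cite{G}. The trace argument is the standard proof of Hochster's monomial conjecture in characteristic zero \cite{H}. Contractions are the evaluation maps of \cite[Section 2.2.1]{AN}, and Park \cite{P} uses them to move nonvanishing from one value of $p$ to the next. Section 4 follows the outline of \cite[Section 4]{Z}, with full proofs. Our contribution is to combine these ideas in Lemma \ref{key}, and to observe that this nonequivariant statement already produces the weights.

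\section{Nonvanishing of a long product of contractions}

In this section we construct the cycle. The torus action plays no role in the construction.

\subsection{Key lemma}
Let $R=\bigoplus_{k\ge0}R_k$ with $R_k=H^0(X,A^{\otimes k})$. This is a graded domain. The space $R_k$ has a basis of monomials $\chi^m$, of weight $m$, indexed by
\[ P_k=k\Delta\cap\Z^n \]
(see \cite[Section 3.4]{F}). In particular $\dim R_k=\vol(\Delta)k^n+o(k^n)$.

Let $V=R_d$, and consider the exterior algebra $R\otimes_\C\bigwedge V$ over $R$. We write $[v]$ for the exterior generator given by $v\in V$. For a finite set $G\subset V$, we write $[G]$ for the product of the $[v]$ with $v\in G$, in some order; signs will not matter. The Koszul differential $\partial$ is the $R$-linear antiderivation with $\partial[v]=v\in R$. Computing Tor with the Koszul resolution of $\C$, as in \cite{G}, identifies $K_{p,q}=K_{p,q}(X;L_d)$ equivariantly with the homology of
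\begin{equation}\label{koszul}
R_{(q-1)d}\otimes\wedge^{p+1}V\xrightarrow{\ \partial\ }R_{qd}\otimes\wedge^pV\xrightarrow{\ \partial\ }R_{(q+1)d}\otimes\wedge^{p-1}V.
\end{equation}

For $\xi\in V^*$, the \emph{contraction} $\iota_\xi$ is the $R$-linear antiderivation with $\iota_\xi[v]=\xi(v)$. Contractions anticommute with one another and with $\partial$, since each anticommutator is an $R$-linear derivation that kills the generators. Hence they induce anticommuting maps
\[ \iota_\xi\colon K_{p,q}\longrightarrow K_{p-1,q} \]
that depend linearly on $\xi$.

\begin{lem}\label{key}
Let $d\gg0$ and $N=\dim R_{d-q-2}-q$. There are an index $p$, a class $\kappa\in K_{p,q}$ and forms $\xi_1,\dots,\xi_N\in V^*$ such that
\[ \iota_{\xi_1}\cdots\iota_{\xi_N}\kappa\neq0. \]
\end{lem}

\subsection{Proof of Lemma \ref{key}}
Choose sections $s_0,\dots,s_n\in R_1$ with no common zero on $X$. They give a Noether normalization: $Q=\C[s_0,\dots,s_n]$ is a polynomial ring, and $R$ is a finite $Q$-module. Put
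\[ f=s_0^q(s_1\cdots s_q)^{d-1}\in R_{qd},\qquad
I=(s_0^{q+1},\ s_1^d,\dots,s_q^d,\ s_{q+1},\dots,s_n)R. \]
Then
\begin{equation}\label{notin}
f\notin I.
\end{equation}
Indeed, since $Q$ is integrally closed, the trace of the extension of fraction fields maps $R$ into $Q$. Dividing by the degree of the extension gives a $Q$-linear map $R\to Q$ that is the identity on $Q$. If $f$ were in $I$, this map would express $f$ as a $Q$-linear combination of the listed monomials. But none of them divides $f$ in $Q$.

\medskip\noindent\emph{The basis.}
The subspace $s_0^{q+1}s_1R_{d-q-2}$ of $I_d$ has dimension $N+q$. So it contains a set $U$ of $N$ vectors which, together with $s_1^d,\dots,s_q^d$, are linearly independent. Extend these $N+q$ vectors to a basis of $I_d$.

The ring $R/(s_0^{q+1},s_1,\dots,s_n)R$ is finite dimensional and does not depend on $d$. Hence for $d\gg0$,
\[ V=I_d+s_1R_{d-1}+\dots+s_qR_{d-1}. \]
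We can therefore complete our basis of $I_d$ to a basis $\mathcal B$ of $V$ by adding a set $D$ of vectors, each of which lies in some $s_iR_{d-1}$ with $1\le i\le q$. Since also $U\subset s_1R_{d-1}$, there is a partition
\[ D\sqcup U=G_1\sqcup\dots\sqcup G_q,\qquad G_i\subset s_iR_{d-1}. \]
Below, coefficients are taken in the $R$-basis $\{[H]\mid H\subseteq\mathcal B\}$ of $R\otimes\bigwedge V$.

\medskip\noindent\emph{The cycle.}
For $1\le i\le q$, all coefficients of $\partial([s_i^d]\wedge[G_i])$ lie in $s_iR_{d-1}$. Thus
\[ z_i=\frac{s_0}{s_i}\,\partial\big([s_i^d]\wedge[G_i]\big)
=s_0s_i^{d-1}[G_i]-[s_i^d]\wedge\frac{s_0}{s_i}\,\partial[G_i] \]
has coefficients in $R_d$. It is a cycle, because $\partial^2=0$ and $R$ is a domain. By the Leibniz rule,
\[ z=z_1\wedge\dots\wedge z_q=\pm f\,[D\sqcup U]+\big(\text{terms containing some }[s_i^d]\big) \]
is a cycle with coefficients in $R_{qd}$. Let $\kappa$ be its class. Contract $z$ with the $N$ members of the dual basis of $\mathcal B$ that correspond to $U$. The result is a cycle
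\[ z'=\pm f\,[D]+\big(\text{terms containing some }[s_i^d]\big). \]
As no $s_i^d$ with $1\le i\le q$ belongs to $D$, the coefficient of $[D]$ in $z'$ is $\pm f$.

On the other hand, for $g\in R$, the coefficient of $[D]$ in $\partial(g[H])$ is zero unless $H=D\sqcup\{v\}$, and then it is $\pm gv$ with $v\in\mathcal B\setminus D\subset I$. So in every boundary the coefficient of $[D]$ lies in $I$. By \eqref{notin}, $z'$ is not a boundary. \qed

\section{Weights of the contracted classes}

We now bring in the torus. The next statement takes the place of \cite[Propositions 3.3 and 3.4]{Z}.

\begin{prop}\label{weights}
For $d\gg0$ there are a subset $B_d\subseteq P_d$, an integer $e_d$ and a point $u_d\in(e_d+q)d\Delta$ with
\[ 0\le e_d\le|P_d\setminus B_d|=o(d^n), \]
such that for every subset $F\subseteq B_d$,
\[ u_d+\sum_{m\in F}m\ \in\ \wts(K_{e_d+|F|,\,q}(X;L_d)). \]
\end{prop}

\begin{proof}
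Let $\iota_m$, for $m\in P_d$, be the contractions with the basis dual to the monomial basis of $V$. The operator $\iota_m$ lowers weights by $m$. For $F\subseteq P_d$, let $\iota_F$ be the product of the $\iota_m$ with $m\in F$.

The expression in Lemma \ref{key} is linear in $\kappa$, and multilinear and alternating in the $\xi_j$. Hence $\iota_{B_d}\kappa\neq0$ for some weight vector $\kappa\in K_{p,q}$ and some set $B_d\subseteq P_d$ of $N$ points. Here $N\le p\le\dim V$, so $e_d=p-N$ satisfies
\[ 0\le e_d\le|P_d\setminus B_d|=\dim R_d-\dim R_{d-q-2}+q=o(d^n). \]
Let $u_d\in(e_d+q)d\Delta$ be the weight of $\iota_{B_d}\kappa\in K_{e_d,q}$. For $F\subseteq B_d$, the class $\iota_{B_d\setminus F}\,\kappa\in K_{e_d+|F|,q}$ has weight $u_d+\sum_{m\in F}m$. It is nonzero, because $\iota_F$ maps it to $\pm\iota_{B_d}\kappa$.
\end{proof}

\section{Limits of normalized weights}

It remains to count lattice points. For a nonempty set $F\subseteq P_d$, write
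\[ c(F)=\frac{1}{d\,|F|}\sum_{m\in F}m\ \in\ \Delta. \]
Let $k\ge1$ and $u\in kd\Delta$. The normalization of $u+\sum_{m\in F}m$ is a convex combination of $c(F)$ and $u/kd\in\Delta$, which gives
\begin{equation}\label{error}
\left|\frac{u+\sum_{m\in F}m}{(k+|F|)\,d}-c(F)\right|\le\frac{k}{k+|F|}\,\mathrm{diam}(\Delta).
\end{equation}

\begin{lem}\label{lower}
Let $0<a<1$, and let $p_d$ be integers with $p_d/r_d\to a$. If $\tau_x\ge a\,\vol(\Delta)$, then there are points $y_d\in\nwts(K_{p_d,q}(X;L_d))$, for $d\gg0$, with $y_d\to x$.
\end{lem}

\begin{proof}
Put $t=a\,\vol(\Delta)$. We first find sets $F_d\subseteq P_d$ with
\begin{equation}\label{limit}
|F_d|/d^n\to t,\qquad c(F_d)\to x.
\end{equation}
Given $0<t'<t$, take a shape with center of mass $x$ and volume greater than $t'$. Shrink it towards $x$ until its volume is $t'$. The resulting set $\Sigma$ still has center of mass $x$, and it lies in $\Delta$ by convexity. By convergence of Riemann sums, the sets $d\Sigma\cap\Z^n$ satisfy \eqref{limit} with $t'$ in place of $t$. A diagonal sequence with $t'\to t$ then satisfies \eqref{limit}.

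Since $t>0$, adding or deleting $o(d^n)$ points of $P_d$ preserves \eqref{limit}. So we may assume $F_d\subseteq B_d$. Moreover $p_d-e_d=td^n+o(d^n)$, and this number lies between $1$ and $|B_d|$ for large $d$ because $0<t<\vol(\Delta)$. So we may also assume $|F_d|=p_d-e_d$. By Proposition \ref{weights}, $u_d+\sum_{m\in F_d}m$ is a weight of $K_{p_d,q}(X;L_d)$. Its normalization tends to $x$, by \eqref{error} with $k=e_d+q=o(d^n)$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.2]{Z}}]\label{dense}
The union of the sets $\nwts(K_{p,q}(X;L_d))$ over all $d>0$ and $1\le p\le r_d$ is dense in $\Delta$.
\end{thm}

\begin{proof}
An interior point $x$ of $\Delta$ is the center of a cube in $\Delta$, so $\tau_x>0$. Apply Lemma \ref{lower} with $a>0$ small and $p_d=\lceil ar_d\rceil$.
\end{proof}

\begin{lem}\label{upper}
Let $F_d\subseteq P_d$ be given for infinitely many $d$. If $c(F_d)\to x$ and $\liminf|F_d|/d^n\ge t>0$, then $\tau_x\ge t$.
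\end{lem}

\begin{proof}
We first check that $x$ is an interior point. Let $h$ be an affine function that is nonnegative on $\Delta$ and cuts out a facet. Choose $\epsilon>0$ with $\vol(\Delta\cap\{h\le\epsilon\})<t/2$. For large $d$, at least half of the points $m\in F_d$ then have $h(m/d)>\epsilon$. Hence $h(x)\ge\epsilon/2$, and $x$ is not on this facet.

Fix $0<\lambda<1$. Let $\Sigma_d$ be the union of the axis-parallel cubes of side $\lambda/d$ centered at the points
\[ x+\lambda\big(m/d-c(F_d)\big),\qquad m\in F_d. \]
These cubes have disjoint interiors. So $\Sigma_d$ has volume $\lambda^n|F_d|/d^n$, and its center of mass is exactly $x$. Each point of $\Sigma_d$ is within distance $|x-c(F_d)|+\sqrt n/d$ of $(1-\lambda)x+\lambda\Delta$, which is a compact subset of the interior of $\Delta$. Thus $\Sigma_d\subset\Delta$ for large $d$, and $\tau_x\ge\lambda^nt$. Now let $\lambda\to1$.
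\end{proof}

\begin{thm}[{\cite[Theorem 4.4]{Z}}]\label{main}
For all $0\le a<b\le1$,
\[ \Delta(a,b)=\{x\in\Delta\mid\tau_x\ge a\,\vol(\Delta)\}. \]
\end{thm}

\begin{proof}
Suppose first that $a>0$. The inclusion $\supseteq$ is Lemma \ref{lower} with $p_d=\lceil ar_d\rceil$, since $p_d\le br_d$ for large $d$.

Conversely, let $x\in\Delta(a,b)$. Along an infinite sequence of $d$, there are weights of $K_{p_d,q}(X;L_d)$, with $p_d\ge ar_d$, whose normalizations tend to $x$. By \eqref{koszul}, each of these weights is the sum of a point of $qd\Delta$ and the elements of a set $F_d\subseteq P_d$ with $|F_d|=p_d$. By \eqref{error} with $k=q$, we have $c(F_d)\to x$. Lemma \ref{upper} gives $\tau_x\ge a\,\vol(\Delta)$.

If $a=0$, the right hand side is $\Delta$. The closed set $\Delta(0,b)\subseteq\Delta$ contains $\Delta(a',b)$ for all $0<a'<b$. So it contains every $x$ with $\tau_x>0$, hence the interior of $\Delta$, hence all of $\Delta$.
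\end{proof}

We end by explaining why $\Delta(a,b)$ is defined as a set of limit points. The example is not used above.

\begin{exap}\label{cutoff}
Let $X=\P^2$, let $\Delta$ be the standard triangle, and take $q=1$, $a=\frac14$, $b=1$. Among the subsets of $\Delta$ of a given area, a corner triangle at the origin has the smallest mean coordinate sum. Hence every $x$ with $\tau_x\ge\frac14\vol(\Delta)$ has coordinate sum at least $\frac13$.

Now let $d=2k+1$ with $k\ge2$, and let $G=\{\chi^m\mid m\in P_k\}\subset R_d$. Then $p=|G|-1=k(k+3)/2$ is at least $r_d/4=(2k+1)(k+2)/4$. Multiplying the coefficients of $\partial[G]$ by the rational function $\chi^{(1,0)}$ gives a cycle in $R_d\otimes\wedge^pV$. Its coefficient at $[G\setminus\{\chi^0\}]$ is $\pm\chi^{(1,0)}$. In a boundary, this coefficient involves only monomials outside $G\setminus\{\chi^0\}$, so the cycle is nonzero in $K_{p,1}$. Its normalized weight has coordinate sum
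\[ \frac{2k}{3d}+\frac{1}{|G|\,d}<\frac13. \]
So Theorem \ref{main} would fail if $\Delta(a,b)$ were defined using any fixed cutoff $d_0$.
\end{exap}

\end{document}
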